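\documentclass[10pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Mod}{\textrm{-}\mathrm{Mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}

\title{Obstruction theory for geometric stacks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of To\"en and Vezzosi that, under Artin's conditions, every $n$-representable morphism of stacks has an obstruction theory. A square zero extension is a push-out of affine objects. The main step shows, without induction and without cotangent complexes of stacks, that a map from the corresponding push-out of stacks to a geometric stack factors locally through an affine.

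We also show that the printed statement of the theorem is false, for two independent reasons, and we correct its hypotheses accordingly. In derived algebraic geometry the corrected hypotheses are equivalent to the printed ones.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the main result of the general theory of geometric stacks of To\"en and Vezzosi, \cite[Thm.~1.4.3.2]{hagII}. It contains a complete proof of that result in a corrected form, followed by a discussion of its contexts of application.

\subsection*{Reminders on obstruction theory}

A derivation $d$ of an algebra $A$ with values in a module $M$ defines a square zero extension $A\oplus_d\Omega M$. Its spectrum $Y$ is the push-out, among affine objects, of a diagram $X\leftarrow X[M]\rightarrow X$, where $X=\Spec A$. Let $Z$ be the push-out of the same diagram among stacks. A stack has an obstruction theory if it has a cotangent complex and if maps to it from $Z$ extend uniquely to $Y$. The theorem asserts this for all geometric stacks, and in a relative form for all $n$-representable morphisms. It also gives a vanishing property for the cotangent complex of a morphism in the class $\PP$ used to define atlases.

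\subsection*{The statement}

The theorem cannot be proved word for word, because two of its printed hypotheses are too weak.

First, the notion of formal i-smoothness only involves derivations over an affine base. This is not enough, and the theorem fails in the complicial context of \cite[\S 2.3.4]{hagII} itself (Ex.~\ref{ex1}). We replace this notion by the usual vanishing condition on the cotangent complex. The two are equivalent when all algebras are allowed as test objects.

Second, the subcategory $\C_0$ is meant to play the role of a $t$-structure, but no axiom forces it to do so. The theorem fails for this reason as well, even after the first correction (Ex.~\ref{ex2}). We ask that $\C_0$ be the connective part of a separated $t$-structure, and that the test algebras be connective. Remark~\ref{nonconn} says what the proof gives without this assumption.

With these corrections we prove both parts of the theorem, over an abstract base category, for every $n$ and for an arbitrary target stack (Thm.~\ref{main}).

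\subsection*{The argument}

To lift a map $Z\to F$ to an atlas we localize twice. A first localization lifts it on one copy of $X$, and hence on $X[M]$. A second localization, made on $X[M]$, replaces the pullback of the atlas by an affine object. Smoothness of a morphism of \emph{algebras} then completes the lift. Since maps from $Z$ to an affine extend to $Y$, extensions exist locally. They are unique by induction on the diagonal, so they glue. The cotangent complex is obtained afterwards, in a few lines.

\subsection*{Relations with other works}

The proof in \cite{hagII} begins with six lemmas on topological invariance, which establish an equivalence between categories of formally \'etale algebras. The two parts of the theorem are then proved by a simultaneous induction, in which the lift to the atlas comes from the obstruction theory of the atlas map. The shortest proof known to us is that of Gaitsgory and Rozenblyum for derived stacks in characteristic zero \cite[Ch.~1, \S 7.4]{gr} (see also \cite[\S 6.7.4]{he}). It relies on the invariance of the \'etale site, on the deformation theory of the atlas map, and on that of the terms of its \v{C}ech nerve. Versions for other geometries are in \cite{py,sa}.

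The present proof uses none of these three inputs. Proposition~\ref{key} replaces the last two. In place of the first we only need that a covering of $X$ extends to $Y$, and we prove this in full.

Several ingredients are borrowed. The idea of lifting $Z$ to an atlas, the formula for the extended covering, and the computation of the cotangent complex from the diagonal come from \cite[1.4.3.11, 1.4.3.8, 1.4.1.11]{hagII}. Lemma~\ref{extend} is a case of Milnor patching, proved by the customary Nakayama argument (compare \cite[\S 7]{dag9}). Iterated diagonals are used for nilpotent push-outs of classical stacks in \cite[App.~A]{hall}.

\subsection*{Notations and conventions}

We fix a HAG context $(\C,\C_0,\A,\tau,\PP)$ \cite[Def.~1.3.2.13]{hagII}. As everywhere in \cite[Ch.~1.4]{hagII}, the suspension functor $\Sigma$ of $\C$ is assumed to be fully faithful. We work in the underlying $\infty$-categories, so all constructions are derived. \emph{Algebra} means commutative monoid in $\C$, and \emph{affine} means representable. We use the following features of a context.

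\begin{itemize}
\item Limits of algebras, and limits and colimits of modules, are computed in $\C$. Push-outs of algebras are tensor products. Derivations of algebras are corepresented by modules $\LL_{B/A}$, which therefore satisfy base change and transitivity.
\item The subcategory $\C_0$ is closed under colimits and tensor products. The $A$-modules lying in $\C_0$ (resp.\ in $\Sigma\C_0$) form $A\Mod_0$ (resp.\ $A\Mod_1$). The class $\A$ consists of the test algebras.
\item Stacks form an $\infty$-topos, in which affines are closed under finite limits and finite sums. The topology $\tau$ is quasi-compact, and a finite sum of affines is covered by its summands.
\item The class $\PP$ of morphisms of affines contains the members of covering families, is stable under composition and base change, and is $\tau$-local on the source.
\end{itemize}

As $\Sigma$ is fully faithful, so is the colimit preserving functor from $A\Mod$ to its stabilization $Sp(A\Mod)$. Hence \emph{a cocartesian square of modules is cartesian}, and a map with zero cofiber is an equivalence. A morphism $A\to B$ is \emph{formally \'etale} if $B\otimes_A\LL_A\simeq\LL_B$, or equivalently if $\LL_{B/A}=0$.

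The $(-1)$-geometric stacks are the affines. A morphism is \emph{$n$-representable} if its base changes to affines are $n$-geometric. For $n\geq0$, a stack is \emph{$n$-geometric} if its diagonal is $(n-1)$-representable and it has an \emph{$n$-atlas}, that is, a jointly epimorphic family of $(n-1)$-$\PP$-morphisms from affines. An $n$-representable morphism is an \emph{$n$-$\PP$-morphism} if its base change to any affine $T$ has an $n$-atlas whose members are in $\PP$ over $T$. For $n=-1$ an affine is its own atlas. A morphism of stacks is \emph{in $\PP$} if it is an $n$-$\PP$-morphism for some $n$.

\section{Artin conditions}

In this section we recall the definitions of \cite[Ch.~1.4]{hagII} and state the theorem.

For $X=\Spec A$ and an $A$-module $M$ we put $X[M]=\Spec(A\oplus M)$, with zero section $e:X\to X[M]$ and projection $s:X[M]\to X$. A derivation is a retraction $d$ of $e$. By definition, formally \'etale morphisms have the right lifting property with respect to $e$.

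\begin{df}
A \emph{thickening} is a diagram
$$\xymatrix{X\ar[r]^-{e} & W \ar[r]^-{d}\ar[d]_-{s} & X_1\ar[d]\\ & X_0\ar[r] & Y}$$
in which $W=X[M]$, $X_0=X_1=X$, the map $d$ is a derivation, and the square is a push-out of affines. Thus $Y=\Spec(A\oplus_d\Omega M)$. We write $Z\to Y$ for the push-out of $s$ and $d$ in stacks. The thickening is \emph{admissible} if $A\in\A$ and $M\in A\Mod_1$.
\end{df}

We often name a thickening by its vertex $Y$. The equivalences $se$ and $de$ identify $X$, $X_0$ and $X_1$ as objects over $Y$.

Let $f:F\to G$ be a morphism of stacks and $x:X\to F$ a point. We denote by $\Der_f(x,M)$ the space of lifts $X[M]\to F$ of $fxs$ which extend $x$. It is pointed by $xs$.

\begin{df}
\begin{enumerate}
\item The morphism $f$ is \emph{inf-cartesian} if, for each admissible thickening, every commutative square from $Z\to Y$ to $F\to G$ has a contractible space of diagonal fillers.
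\item It \emph{has a cotangent complex} if two conditions hold for each point $x:\Spec A\to F$ with $A\in\A$. First, the functor $\Der_f(x,-)$ on $A\Mod_0$ is corepresented by an object $\LL_{F/G,x}$ of $Sp(A\Mod)$ which is a finite desuspension of an $A$-module.\footnote{This is the meaning given to ``$(-n)$-connective'' at the start of \cite[Ch.~1.4]{hagII} and in the proof of \cite[Prop.~1.2.11.3]{hagII}.} Second, this object is compatible with base change: for $A\to A'$ in $\A$, with induced point $x'$, and for $M\in A'\Mod_0$, the map $\Der_f(x,M)\to\Der_f(x',M)$ is an equivalence.
\item It \emph{has an obstruction theory} if it satisfies (1) and (2).
\end{enumerate}
\end{df}

\begin{df}[{\cite[Def.~1.4.3.1]{hagII}}]
Let $\EE$ be a class of morphisms of affines. An \emph{$\EE$-covering} is a member of $\EE$ which is an epimorphism of stacks. \emph{Artin's conditions} are the following.
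\begin{enumerate}
\item[(A1)] Each $A\to B$ in $\PP$ is formally i-smooth: for an $A$-algebra $R\in\A$, a module $M\in R\Mod_1$ and $d\in\Der_A(R,M)$, every $A$-morphism $B\to R$ lifts to $R\oplus_d\Omega M$.
\item[(A2)] The class $\EE$ consists of formally \'etale morphisms, and is stable under equivalence, composition and base change.
\item[(A3)] If $A\in\A$ and $A\to A'$ is in $\EE$, then $A'\in\A$.
\item[(A4)] Each epimorphism of affines in $\PP$ has a section over an $\EE$-covering.
\item[(A5)] Let $Y$ be an admissible thickening. A formally \'etale morphism of affines $Y'\to Y$ is in $\EE$ (resp.\ is an $\EE$-covering) if and only if $X\times_YY'\to X$ is.
\end{enumerate}
\end{df}

The next definition contains the two corrections.

\begin{df}
\begin{enumerate}
\item Condition (A1$^+$) holds if $[\LL_{B/A},M]=0$ whenever $A\to B$ is in $\PP$, $R\in\A$ is a $B$-algebra, and $M\in R\Mod_1$.
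\item The context is \emph{connective} if $\C_0$ is closed under extensions in $Sp(\C)$, if $\bigcap_k\Sigma^k\C_0=0$, and if the algebras in $\A$ lie in $\C_0$.
\end{enumerate}
\end{df}

\begin{thm}\label{main}
Suppose that the context is connective and satisfies \emph{(A1$^+$)} and \emph{(A2)--(A5)}. Let $f:F\to G$ be an $n$-representable morphism of stacks.
\begin{enumerate}
\item The morphism $f$ has an obstruction theory.
\item Suppose that $f$ is in $\PP$, and let $x:X=\Spec A\to F$ be a point with $A\in\A$. Then there is an $\EE$-covering $X'=\Spec A'\to X$ such that $[\LL_{F/G,x},M]=0$ for all $M\in A'\Mod_1$.
\end{enumerate}
\end{thm}

In \cite{hagII}, part (2) asserts that the natural map $[\LL_{X'/G},M]\to[\LL_{F/G,x},M]$ is zero. This follows from the vanishing of its target.

\section{Localization on thickenings}

The hypotheses of Thm.~\ref{main} are in force in this section and the next. Our aim here is to show that a lifting problem on $X_1$ or on $W$ can be solved locally on $Y$. We begin with three formal remarks.

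\begin{lem}\label{formal}
\begin{enumerate}
\item If $f:F\to G$ is $n$-representable and $n\geq0$, its diagonal $\Delta_f$ is $(n-1)$-representable.
\item If $U_i\to F$ are finitely many $m$-$\PP$-morphisms, then so is $\coprod U_i\to F$.
\item Let $\coprod U_i\to F$ be an epimorphism and let $T\to F$ be a map from an affine. Over some $\EE$-covering of $T$, this map lifts to a finite sum of the $U_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $T$ affine, the base change of $\Delta_f$ along $T\to F\times_GF$ is $T\times_HT$, where $H=F\times_GT$. This is also a base change of the diagonal of $H$ to the affine $T\times T$.

(2) We may take $F$ affine. For $m=-1$ we use that $\PP$ is local on the source. Let $m\geq 0$. A map from an affine $T$ to $U=\coprod U_i$ splits $T$ as $\coprod T_i$. Each $T_i$ is affine, being a fiber of $T\to\coprod_i*$, and $T_i\to T$ is in $\PP$. So atlases of the $U_i$ together form an atlas of $U$. Likewise, the base changes of the diagonal of $U$ to affines are finite sums of $(m-1)$-geometric stacks. By induction on $m$, finite sums of $m$-geometric stacks are therefore $m$-geometric, and (2) follows.

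(3) There is a finite $\tau$-covering family of $T$ each member of which lifts to some $U_i$. Its sum is in $\PP$ over $T$ by (2), and we apply (A4).
\end{proof}

Each $\Sigma^k\C_0$ is closed under colimits. For modules over an algebra $A$ lying in $\C_0$, the bar construction thus gives
\begin{equation}\label{conn}
M\in\Sigma^j\C_0,\quad N\in\Sigma^k\C_0\quad\Longrightarrow\quad M\otimes_AN\in\Sigma^{j+k}\C_0.
\end{equation}

\begin{lem}\label{base}
Let $Y=\Spec B$ be an admissible thickening.
\begin{enumerate}
\item The algebra $B$ lies in $\C_0$, and the square $B=A\times_{A\oplus M}A$ is cocartesian in $B\Mod$.
\item A $B$-module $L$ with $A\otimes_BL=0$ is zero.
\item The base change of the thickening along any morphism of affines $Y'\to Y$ is a thickening. Its square of algebras is cocartesian in modules, and its push-out in stacks is $Z'=Z\times_YY'$. It is admissible if $Y'\to Y$ is in $\EE$.
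\end{enumerate}
\end{lem}

\begin{proof}
(1) The fiber product taken in $Sp(\C)$ is an extension of $A$ by $\Sigma^{-1}M$. It therefore lies in $\C_0$, and so agrees with $B$. In a stable category a cartesian square is cocartesian.

(2) After tensoring with $L$ the square is still cocartesian, hence cartesian. Its three vertices other than $L$ vanish.

(3) For the same reason, $Y'$ is the push-out in affines of the base-changed diagram. Put $X\times_YY'=X'=\Spec A'$. The base change of $W$ is $W\times_{s,X}X'=X'[A'\otimes_AM]$, and that of $d$ is a retraction of its zero section. The formula for $Z'$ holds because colimits of stacks are universal. Admissibility follows from (A2), (A3) and \eqref{conn}.
\end{proof}

\begin{lem}\label{extend}
Let $Y$ be an admissible thickening. Every $\EE$-covering $g:X'\to X$ is the base change of an $\EE$-covering $Y'\to Y$.
\end{lem}

\begin{proof}
Write $Y=\Spec B$ and $X'=\Spec A'$, and put $W'=W\times_{s,X}X'=X'[A'\otimes_AM]$. Since $g$ is formally \'etale, the composite of $W'\to W$ with $d$ lifts to a derivation $d':W'\to X'$. This defines a thickening $Y'=\Spec B'$, admissible by (A3) and \eqref{conn}, together with a morphism to the given one.

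Put $A''=A\otimes_BB'$. We claim that the induced map $\varphi:A''\to A'$ is an equivalence. By Lem.~\ref{base}(3), $Y'$ is also a thickening of $\Spec A''$, and the thickening just built maps to this one over $Y'$. Both squares of algebras are cocartesian in $\C$. We obtain a morphism of cofiber sequences
$$\xymatrix{B'\ar[r]\ar@{=}[d] & A''\ar[r]\ar[d]^-{\varphi} & A''\otimes_AM\ar[d]^-{\varphi\otimes M}\\ B'\ar[r] & A'\ar[r] & A'\otimes_AM.}$$
Here the middle arrow is read at the vertex $X_1$, and the map $\varphi$ on the right at the vertex $X_0$; the zero sections identify the two. Hence the cofiber $N$ of $\varphi$ satisfies $N\simeq N\otimes_AM$ in $\C$. The algebras $A$, $A'$, $B$ and $B'$ lie in $\C_0$, so $N$ does too. By \eqref{conn} and induction, $N$ lies in $\Sigma^k\C_0$ for every $k$. Thus $N=0$, and $X'=X\times_YY'$.

It follows that $A'\otimes_{B'}\LL_{B'/B}\simeq\LL_{A'/A}=0$. By Lem.~\ref{base}(2) applied to $Y'$, we have $\LL_{B'/B}=0$. So $Y'\to Y$ is formally \'etale, and it is an $\EE$-covering by (A5).
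\end{proof}

\begin{cor}\label{local}
Let $Y$ be an admissible thickening and let $T$ be $X_1$ or $W$. Given an epimorphism $\coprod U_i\to F$ and a map $T\to F$, there is an $\EE$-covering $Y'\to Y$ such that $T\times_YY'\to F$ lifts to a finite sum of the $U_i$.
\end{cor}

\begin{proof}
By Lem.~\ref{formal}(3) such a lift exists over an $\EE$-covering $T'\to T$. If $T=X_1$ we apply Lem.~\ref{extend}. If $T=W$, we apply it to $X'=T'\times_{W,e}X$. Then $W\times_YY'=X'[A'\otimes_AM]$. Its projection to $W$ lifts to $T'$ on the zero section, and hence everywhere, because $T'\to W$ is formally \'etale.
\end{proof}

\section{Obstruction theory}

We now prove Thm.~\ref{main}. The first proposition is the main step.

\begin{prop}\label{key}
Let $Y$ be an admissible thickening and let $z:Z\to F$ be a map to an $n$-geometric stack. There is an $\EE$-covering $Y'\to Y$ such that the restriction of $z$ to $Z'=Z\times_YY'$ factors through an affine.
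\end{prop}

\begin{proof}
We may assume $n\geq0$. By (A2) and Lem.~\ref{base}(3), we are free to replace $Y$ by an $\EE$-covering finitely many times.

By Cor.~\ref{local} we may assume that $z|_{X_1}$ lifts to a map $u_1:X_1\to U$, where $U$ is a finite sum of members of an atlas of $F$. Then $U$ is affine and $U\to F$ is in $\PP$. Put $H=U\times_FX_0$. The restriction $u_1d$ of our lift to $W$ is an $X_0$-morphism $w:W\to H$.

The stack $H$ has an atlas whose members are in $\PP$ over $X_0$. We apply Cor.~\ref{local} again, this time to $w$, and base change these data to the new $X_0$. We may thus assume that $w$ factors as
$$W\xrightarrow{\ v\ }V\longrightarrow H,$$
with $V$ affine and $V\to X_0$ in $\PP$.

Now $\sigma=ve$ is a section of $V\to X_0$. The space of $X_0$-morphisms $W\to V$ extending $\sigma$ is $\Map(\sigma^*\LL_{V/X_0},M)$, which is connected by (A1$^+$). So $v\simeq\sigma s$ over $X_0$. The image of $\sigma$ in $H$ is therefore a lift $u_0:X_0\to U$ of $z|_{X_0}$ such that $u_0s\simeq u_1d$ as lifts of $z|_W$. Hence $u_0$ and $u_1$ glue to a lift $Z\to U$ of $z$.
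\end{proof}

\begin{prop}\label{infcart}
Every $n$-representable morphism $f:F\to G$ is inf-cartesian.
\end{prop}

\begin{proof}
Consider a square from $Z\to Y$ to $f$, with $Y$ admissible. After base change we may assume that $G=Y$, so that $F$ is $n$-geometric and we are given a $Y$-morphism $z:Z\to F$. For a stack $T$ over $Y$, let $\Lambda(T)$ be the fiber of
$$\Map_Y(T,F)\longrightarrow\Map_Y(Z\times_YT,F)$$
at the restriction of $z$. The functor $\Lambda$ takes colimits to limits. We must show that $\Lambda(Y)$ is contractible. For $n=-1$ this holds because $Y$ is a push-out in affines.

Let $n\geq0$, and let $Y'\to Y$ be an $\EE$-covering. The paths between two points of $\Lambda(Y')$ are the fillers of a square from $Z'\to Y'$ to $\Delta_f$. They form a contractible space, by Lem.~\ref{formal}(1), Lem.~\ref{base}(3) and induction on $n$. So $\Lambda(Y')$ is empty or contractible.

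By Prop.~\ref{key} we can choose $Y'$ so that $z|_{Z'}$ factors through an affine $U\to F$. The map $Z'\to U$ extends over $Y$ to a map $Y'\to U$, since $Y'$ is a push-out in affines. Thus $\Lambda(Y')$ is nonempty. Each term $Y'_k$ of the nerve of $Y'\to Y$ is an $\EE$-covering of $Y$ which maps to $Y'$. Hence each $\Lambda(Y'_k)$ is contractible, and so is $\Lambda(Y)=\lim_k\Lambda(Y'_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) It remains to construct the cotangent complex. Let $x:X=\Spec A\to F$ be a point with $A\in\A$. If $n=-1$, then $F\times_GX=\Spec B$ and $x$ gives a map $B\to A$. The module $A\otimes_B\LL_{B/A}$ corepresents $\Der_f(x,-)$, compatibly with base change.

In general, let $M\in A\Mod_0$. Then $X[M]$ is the admissible thickening given by the module $\Sigma M$ and the derivation $d=s$. Proposition~\ref{infcart} gives the first of the equivalences
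\begin{equation}\label{loop}
\Der_f(x,M)\simeq\Omega\Der_f(x,\Sigma M)\simeq\Der_{\Delta_f}(x,\Sigma M).
\end{equation}
The second holds because $\Der_{\Delta_f}$ is the fiber of the diagonal $\Der_f\to\Der_f\times\Der_f$. Both are natural in $x$ and $M$. By induction on $n$, the morphism $\Delta_f$ has a cotangent complex, and its desuspension is a cotangent complex for $f$.

(2) Let $f$ be an $m$-$\PP$-morphism. We may assume that $G=X$, and we argue by induction on $m$. If $m=-1$, any $\EE$-covering will do by (A1$^+$), and one exists by (A4).

Let $m\geq0$. By Lem.~\ref{formal}, over an $\EE$-covering of $X$ the point $x$ lifts to a point $u$ of an affine $U$, where $U\to X$ is in $\PP$ and $U\to F$ is an $(m-1)$-$\PP$-morphism. By induction, on a further $\EE$-covering $\Spec A'$ we have $[\LL_{U/F,u},M]=0$ for all $M\in A'\Mod_1$. Evaluate the fiber sequence $\Der_{U/F}\to\Der_{U/X}\to\Der_{F/X}$ at this point and at $\Sigma M$. By \eqref{loop}, its homotopy sequence contains the exact sequence
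$$[\LL_{U/X,u},M]\longrightarrow[\LL_{F/X,x},M]\longrightarrow[\LL_{U/F,u},\Sigma M].$$
The first term vanishes by (A1$^+$), and the last by the choice of $A'$.
\end{proof}

\begin{rmk}\label{nonconn}
Connectivity was used only to prove three statements about algebras:
\begin{itemize}
\item the square defining an admissible thickening is cocartesian in modules;
\item base change along an $\EE$-covering $A\to A'$, with $A\in\A$, sends $A\Mod_1$ to $A'\Mod_1$;
\item the map $\varphi$ of Lem.~\ref{extend} is an equivalence.
\end{itemize}
So the proof remains valid in any context where these three statements, (A1$^+$) and (A2)--(A5) hold. The proof in \cite{hagII} uses all three, in Lemmas 1.4.3.6, 1.4.3.10 and 1.4.3.8 respectively. The third fails in Ex.~\ref{ex2}.
\end{rmk}

\section{Applications and counterexamples}

This last section compares Thm.~\ref{main} with the printed statement. Nothing in it is needed for the proof above.

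\subsection*{Derived algebraic geometry}

\begin{prop}\label{compare}
Condition \emph{(A1$^+$)} implies \emph{(A1)}. The converse holds if $B\in\A$ whenever $A\to B$ is in $\PP$ and $A\in\A$.
\end{prop}

\begin{proof}
The lifts of an $A$-morphism $B\to R$ to $R\oplus_d\Omega M$ are the paths from $d|_B$ to $0$ in $\Der_A(B,M)$. This proves the first assertion. For the converse, after base change along $A\to R$ we may assume that $A=R$, so that $B\in\A$. We regard $M$ as an object of $B\Mod_1$. Then (A1), applied to the identity of $B$, says that every $d\in\Der_A(B,M)$ is homotopic to $0$.
\end{proof}

In derived algebraic geometry, $\C=\C_0$ is the category of simplicial $k$-modules and $\A$ consists of all algebras. This context is connective, and (A1) is equivalent to (A1$^+$). So here Thm.~\ref{main} gives \cite[Thm.~1.4.3.2]{hagII} with no change, for every $\tau$ and $\PP$ satisfying Artin's conditions.

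\subsection*{Complicial algebraic geometry}

Let $\C=C(k)$ be the category of unbounded complexes over an algebraically closed field $k$ of characteristic zero. A morphism $A\to B$ is \emph{strongly \'etale} if it is \'etale on $\pi_0$ and $\pi_*B=\pi_*A\otimes_{\pi_0A}\pi_0B$. We take these morphisms for $\EE$, and the strong \'etale topology of \cite[\S 2.3.1]{hagII} for $\tau$. Conditions (A2) and (A4) are then immediate, as is (A3) for the two classes $\A$ used below. We check (A5).

\begin{lem}\label{a5}
Condition \emph{(A5)} holds for $B=A\oplus_d\Omega M$ in each of the following cases.
\begin{enumerate}
\item The algebra $A$ is discrete, and $\pi_iM=0$ for $i\leq0$.
\item The algebra $A$ is finite \'etale over $k(t)$, and $M$ is arbitrary.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B'$ be a $B$-algebra such that $A'=A\otimes_BB'$ is strongly \'etale over $A$. It is enough to find a strongly \'etale $B$-algebra $B''$ with $A\otimes_BB''\simeq A'$, which is a covering if $A'$ is. Indeed, $\C$ is stable, so the square defining $B$ is cocartesian. As in Lem.~\ref{base}, it follows that $\Spec B'$ is a thickening of $\Spec A'$ and that $A\otimes_B-$ detects equivalences. As $B''$ is formally \'etale, the map $B''\to A'$ lifts to a $B$-morphism $B''\to B'$, which is then an equivalence.

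In case (1), $B$ is connective and $\pi_0B\to A$ is surjective with nilpotent kernel. So $A'$ lifts to an \'etale $\pi_0B$-algebra. This lifts in turn to $B$, since $\pi_0$ identifies strongly \'etale $B$-algebras with \'etale $\pi_0B$-algebras \cite[Thm.~7.5.0.6]{ha}.

In case (2), we work one factor at a time and assume that $A=K$ is a field. Then $\LL_K=\Omega^1_K$ has dimension one. We claim that $B$ is an augmented algebra over a subfield $K_0\subset K$, and that $B\to K$ factors through the augmentation. If $d=0$ we take $K_0=K$. Otherwise $d:\Omega^1_K\to M$ has a retraction, so $B\to K$ factors through the de Rham algebra $(K\to\Omega^1_K)$. The latter is quasi-isomorphic to its subalgebra $k\oplus Q[-1]$, where $Q$ is a complement to the exact forms, and we take $K_0=k$.

Put $D=K_0\otimes_BB'$. Then $K\otimes_{K_0}D\simeq A'$, so $D$ is finite \'etale over $K_0$. We take $B''=B\otimes_{K_0}D$.
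\end{proof}

\begin{ex}[Condition (A1) is too weak]\label{ex1}
Consider the context of \cite[\S 2.3.4]{hagII}. Here $\C_0$ consists of the connective complexes, $\A$ of the discrete algebras, and $\PP$ of the \emph{fip-smooth} morphisms, meaning the formally i-smooth morphisms with perfect cotangent complex. This context is connective and satisfies (A1)--(A5).

The morphism $k\to\Sym(k[1])$ is in $\PP$. Its cotangent complex is perfect, and any map from $\Sym(k[1])$ to a discrete algebra factors through $k$, so it lifts to every extension.

Let $F\subset\mathbb{A}^1$ be the substack such that $F(R)$ is the connected component of $0$ in $\mathbb{A}^1(R)$. Its diagonal is affine. The origin $*\to F$ is an epimorphism, and its base change to any $\Spec R$ is $\Spec(R\otimes\Sym(k[1]))$. Thus $F$ is $0$-geometric. But for $A=k$, $M=k[1]$ and $d=0$ we find
$$F(k[\epsilon])=*,\qquad F(k)\times_{F(k\oplus k[1])}F(k)=\Omega K(k,1)=k.$$
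So $F$ is not inf-cartesian. The printed proof breaks down in the case $n=-1$ of part (2), where formal i-smoothness is applied over a base which is not affine.
\end{ex}

\begin{ex}[Connectivity cannot be dropped]\label{ex2}
Take $\C_0=\C$ and $\PP=\EE$, and let $\A$ consist of the finite \'etale $k(t)$-algebras. This is a HAG context: every algebra is $\C$-good by the Yoneda lemma, and $\PP$ is local on the source by faithfully flat descent. It satisfies (A1$^+$) trivially, and (A2)--(A5) by the above.

Let $F=B(\mathbb{Z}/2)$, let $A=K=k(t)$ and $M=\Omega^1_K$, and let $d$ be the universal derivation. \'Etale double covers of $K$ and of $K\oplus M=K[\epsilon]$ are the same, so
$$F(K)\times_{F(K\oplus M)}F(K)\simeq F(K).$$
On the other hand, we have seen that $K\oplus_d\Omega M\to K$ factors through $k$. The double cover $K(\sqrt{t})$ therefore does not come from $F(K\oplus_d\Omega M)$, and the geometric stack $F$ is not inf-cartesian.
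\end{ex}

To repair the context of Ex.~\ref{ex1}, one keeps in $\PP$ only the morphisms satisfying (A1$^+$). For a perfect cotangent complex, this asks that its pullback to every discrete algebra have Tor-amplitude in cohomological degrees $\geq0$. This condition is \'etale local and stable under composition and base change, so Thm.~\ref{main} applies. It is also the criterion used to check fip-smoothness of the free algebras in \cite[\S 2.3.5]{hagII}.

\subsection*{Brave new algebraic geometry}

Two contexts over symmetric spectra are considered in \cite[\S 2.4.1]{hagII}. The one based on fip-smooth morphisms is connective, and the same correction of $\PP$ ensures (A1$^+$). The one based on strongly \'etale morphisms has $\C_0=\C$ and allows all test algebras. There the conclusion of the theorem is false, as one sees by reading Ex.~\ref{ex2}, with $k=\overline{\mathbb{Q}}$, among commutative ring spectra.

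\end{document}
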